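\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\Lo}{\Lambda_{\rm out}}
\DeclareMathOperator{\diver}{div}

\title[Diffuse interfaces in porous media]{On the global stability of diffuse interfaces in incompressible porous media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the incompressible porous media equations on $\T^d\times\R$, $d\ge1$, near a state in which two homogeneous fluids are joined by a stably stratified layer of thickness $2\eps\le2$.
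The density gradient may vanish to any finite order $\alpha$ at the edges of the layer.
We prove global well-posedness and asymptotic stability for deformations of the level sets that are small independently of $\eps$.
The level sets flatten at the rate $\eps(1+\eps t)^{-1/(2+\alpha)}$, which is optimal because a boundary layer forms at the edges.
As $\eps\to0$, the solutions converge to the solution of the Muskat problem at the optimal rate $O(\eps)$, uniformly for $t\in[0,\infty)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study a heavy fluid lying below a light one in a porous medium, when the two are separated by a thin transition layer rather than by a sharp interface.
The stratification that damps perturbations is then absent outside the layer, very strong inside it, and degenerate at its edges.
For the incompressible porous media (IPM) equations, we prove that this configuration is asymptotically stable with a threshold independent of the thickness, and we determine the rate of relaxation.
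We also show that the Muskat problem is its sharp-interface limit for all times.

\subsection{The IPM equations with a transition layer}

Let $d\ge1$, $\T=\R/2\pi\mathbb Z$, and $\Omega=\T^d\times\R$, with coordinates $(x,y)$.
The density $\rho$, velocity $u$, and pressure $P$ satisfy
\begin{equation}\tag{IPM}\label{IPM}
 \partial_t\rho+u\cdot\nabla_{x,y}\rho=0,\qquad
 u+\nabla_{x,y}P=-\rho e_{d+1},\qquad \diver_{x,y}u=0.
\end{equation}
Fix $\alpha\ge0$ and $M\ge1$, and let $m$ be a measurable function, vanishing outside $(-1,1)$, such that
\begin{equation}\label{profile}
 \int_{-1}^1m=1,\qquad
 M^{-1}(1-|\zeta|)^\alpha\le m(\zeta)\le M(1-|\zeta|)^\alpha\quad\text{for }|\zeta|<1.
\end{equation}
For $0<\eps\le1$, set
\[
 I=(-\eps,\eps),\qquad \mu(z)=\eps^{-1}m(z/\eps),\qquad \gamma(z)=\int_z^\infty\mu.
\]
The steady state $\rho=\gamma(y)$ equals $1$ below the layer $I$ and $0$ above it.
The velocity is always taken in $L^2(\Omega)$, so that $u=-\mathbb P((\rho-\gamma)e_{d+1})$, where $\mathbb P$ is the Leray projection.
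By a solution we mean a density with $\rho-\gamma\in C([0,T];L^2)$ and $\nabla_{x,y}\rho\in L^\infty([0,T]\times\Omega)$ for each $T$ in its interval of existence.

The formal limit $\eps=0$ is the Muskat problem.
For a function $f$ on $\T^d$, put
\[
 \rho_f=\mathbf 1_{\{y<f(x)\}},\qquad
 u_f=-\mathbb P\bigl((\rho_f-\mathbf 1_{\{y<0\}})e_{d+1}\bigr),\qquad
 \cM(f)=u_f\cdot(-\nabla f,1)\big|_{y=f(x)}.
\]
The Muskat equation is $\partial_tf=\cM(f)$.

\subsection{The system in density coordinates}

We consider densities whose level sets are graphs:
\begin{equation}\label{graph}
 \rho(t,x,z+\eta(t,x,z))=\gamma(z).
\end{equation}
The label $z$ is transported by the flow, and is a passive tracer when $z\notin I$.
From now on $\nabla$, $\diver$, $\Delta$, and $|D|=(-\Delta)^{1/2}$ act in $x$ only.
Let $\Phi(x,z)=(x,z+\eta)$ and
\[
 v=(U,V)=u\circ\Phi,\quad p=\nabla\eta,\quad q=(p,\eta_z),\quad
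 J=1+\eta_z=e^\theta,\quad D_t=\partial_t+U\cdot\nabla.
\]
As in \cite[Section~6.1]{WY}, we use the modified pressure $\Pi=P\circ\Phi+\int_0^z\gamma+\gamma(z)\eta$.
The chain rule turns \eqref{IPM} into
\begin{gather}
 \eta_t=V-p\cdot U,\qquad \diver(JU)+\partial_z(V-p\cdot U)=0,\label{kin}\\
 U+Vp=-\nabla\Pi,\qquad JV=-\Pi_z-\mu\eta.\label{darcy}
\end{gather}
Writing $((\nabla U)p)_i=p_j\partial_iU_j$, we deduce from \eqref{kin} that
\begin{equation}\label{transport}
 D_tJ=-J\diver U,\qquad D_tp=\nabla V-(\nabla U)p,\qquad V_z=p\cdot U_z-J\diver U.
\end{equation}
Eliminating $\Pi$ from \eqref{darcy} gives
\[
 U_z+V_zp-J\nabla V=\mu p,\qquad
 |p|^2\nabla V-p(p\cdot\nabla V)=(p\cdot\nabla)U-(\nabla U)p,
\]
where the second identity is the horizontal curl of $U+Vp$ contracted with $p$.
We insert the formula for $V_z$ and invert $\mathrm{Id}+p\otimes p$ to obtain
\begin{equation}\label{shear}
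 U_z=\mu a+R,\qquad a=\frac{p}{1+|p|^2},\qquad
 R=\frac{J}{1+|p|^2}\bigl(D_tp+p\diver U+(p\cdot\nabla)U\bigr).
\end{equation}
The term $R$ is linear in $\nabla v$, with coefficients that are smooth functions of $q$.
Dropping it is the hydrostatic approximation.

\subsection{Previous results}

C\'ordoba--Gancedo--Orive \cite{CGO} proved local well-posedness for smooth solutions of \eqref{IPM}.
Such solutions can form small scales, as shown by Kiselev--Yao \cite{KY}, and finite-time blowup is the subject of the recent preprint \cite{Zheng}.

The stability of the linear profile was proved by Elgindi \cite{Elgindi} on $\R^2$ and $\T^2$ and by Castro--C\'ordoba--Lear \cite{CCL} in a channel.
The required regularity was lowered in \cite{BCP,Park}, and the sharp range $H^s(\R^2)$, $s>2$, was reached by Bianchini--Crin-Barat--Shou--Wang \cite{BCSW}; see also \cite{LiLi}.
Bianchini--Jo--Park--Wang \cite{BJPW} treated general profiles on $\T\times\R$, and Wan--Yang \cite{WY} treated a fluid with a capillary free surface.
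All these results assume $\sup\gamma'<0$.
Banihashemi--Mohammadkhani--Nguyen \cite{BMN} proved stability in a channel under this assumption and boundary compatibility conditions, and instability when $\sup\gamma'>0$.
They left open the borderline case $\sup\gamma'=0$, which contains every layer between two homogeneous fluids.

For the stable Muskat problem, see \cite{CG07} for local existence and \cite{CCGS,CGS} for global existence with small data.
Several interfaces at a fixed positive distance were studied locally in time by C\'ordoba--Gancedo \cite{CG10} and globally by Wang \cite{Wang}.
The closest result that is uniform in a thickness is due to Castro--Zou \cite{CZ}.
They obtained a lifespan independent of the distance between two interfaces, for small analytic data; analyticity compensates for a loss of one derivative in their estimates.
Fefferman--Rodrigo \cite{FR} had proved a local result of this kind for analytic almost-sharp fronts of the SQG equation.
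We are not aware of an earlier global result for a continuous transition layer, even with $\eps$ fixed.

Several of our tools are known.
Density coordinates were used for \eqref{IPM} in \cite{CZ,BCSW,WY}, and the idea of working with many horizontal derivatives but only two vertical ones is that of \cite{WY}.
Time-averaged velocity decay from the potential energy appears in \cite{Park,BJPW}.
The coupling of a decaying low-order energy with a growing high-order one follows Guo--Tice \cite{GT}.
Boundary layers that limit the decay were found by Dalibard--Guillod--Leblond \cite{DGL} for the Stokes-transport system at a rigid wall.

\subsection{Main results}

Fix an integer $N$ and set
\[
 k=\lfloor d/2\rfloor+3,\qquad N\ge k+8\alpha+32,\qquad
 \beta=\frac1{2+\alpha},\qquad \ell(t)=\eps(1+\eps t)^{-\beta}.
\]
The initial density is given by \eqref{graph} for $z\in I$, and equals $1$ below and $0$ above these level sets, with
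\begin{equation}\label{data}
 \eta_0(x,z)=f_0(x)+\eps h_0(x,z/\eps),\qquad
 \delta_0=\|f_0\|_{H^{N+1}(\T^d)}+\|h_0\|_{H^2((-1,1);H^{N+1}(\T^d))}.
\end{equation}
Thus $f_0$ is the position of the layer and $h_0$ is its internal deformation.
We assume that $f_0$ and $h_0(\cdot,\zeta)$ have zero mean on $\T^d$, which says that $\gamma$ is the decreasing rearrangement of $\rho_0$.
The choice $h_0=0$ gives the smoothed Muskat datum $\rho_0=\gamma(y-f_0(x))$.

\subsubsection{Global stability, uniformly in the thickness}

\begin{theorem}[Global well-posedness]\label{thm:global}
There exist $\delta_*,c,C>0$, depending only on $d,\alpha,M,N$, with the following property.
If $0<\eps\le1$ and $\delta_0\le\delta_*$, then \eqref{IPM} has a unique global solution with datum \eqref{data}.
It has the form \eqref{graph}, and for all $t\ge0$,
\begin{gather}
 \sup_{z\in I}\|\eta(t,\cdot,z)\|_{H^k}\le C\delta_0\bigl(e^{-ct}+\ell(t)\bigr),\label{main1}\\
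 \sup_{z\in I}\|\eta_z(t,\cdot,z)\|_{H^{k-1}}+\ell(t)^{1/2}\|\eta_{zz}(t)\|_{L^2(I;H^{k-1})}\le C\delta_0.\label{main2}
\end{gather}
In particular, $\rho(t)\to\gamma$ uniformly as $t\to\infty$.
\end{theorem}

If in addition $\gamma'\in H^s(\R)$ and $\rho_0-\gamma\in H^s(\Omega)$ with $s>(d+3)/2$, then the solution stays in this class, by Lemma~\ref{app:local} and the Lipschitz bounds in the proof.
Taking $m$ proportional to $(1-\zeta^2)^\alpha$ with $\alpha$ large gives solutions of any prescribed finite smoothness.

\subsubsection{Optimality of the rate}

The bounds on $\eta$ and $\eta_{zz}$ are attained unless the data nearly satisfy a compatibility condition at the edge.

\begin{theorem}[Formation of a boundary layer]\label{thm:layer}
Let $j_0=(\partial_z\eta_0+|D|\eta_0)|_{z=\eps}$.
There is $C_*=C_*(d,\alpha,M,N)$ such that, if $\|j_0\|_{L^2}>C_*\delta_0^2$, the solution of Theorem~\ref{thm:global} satisfies
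\[
 \liminf_{t\to\infty}\ \ell(t)^{-1}\sup_{z\in I}\|\eta(t,\cdot,z)\|_{L^2}>0,\qquad
 \liminf_{t\to\infty}\ \ell(t)^{1/2}\|\eta_{zz}(t)\|_{L^2(\T^d\times I)}>0.
\]
\end{theorem}

When $h_0=0$ we have $j_0=|D|f_0$, so the theorem applies to all sufficiently small nonzero multiples of any $f_0\ne0$.

\subsubsection{The sharp-interface limit}

\begin{theorem}[Convergence to the Muskat problem]\label{thm:limit}
Fix $m,f_0,h_0$ with $\delta_0\le\delta_*$, and let $\rho^\eps,\eta^\eps$ be given by Theorem~\ref{thm:global}.
Let $f$ be the global solution of the Muskat equation with $f(0)=f_0$ that remains small in $H^k$.
Then, for all $0<\eps\le1$,
\[
 \sup_{t\ge0}\Bigl(\sup_{z\in I}\|\eta^\eps(t,\cdot,z)-f(t)\|_{L^2(\T^d)}
 +\|\rho^\eps(t)-\rho_{f(t)}\|_{L^1(\Omega)}\Bigr)\le C\eps.
\]
\end{theorem}

The proof also gives the existence and uniqueness of $f$.
The rate is optimal, since $\frac14<\rho^\eps<\frac34$ on a set of measure comparable to $\eps$.

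Two restrictions should be noted.
The perturbations are deformations of the level sets, so they do not create stratification inside the homogeneous fluids.
Also, \eqref{profile} prescribes the same finite order at both edges, and we make no claim for profiles that are flat to infinite order or have exponential tails.

\subsection{Proof strategy and organization}

The linearized equation is $(\Delta+\partial_z^2)\eta_t+\mu\Delta\eta=0$.
The layer first relaxes as a whole, at an exponential rate, and its interior relaxes on the time scale $1/\eps$.
After that, the motion concentrates within the distance $\ell(t)$ of the edges at which $t\mu\ell^2\approx1$.
In this region scaling predicts that $\eta_z$ does not decay and that the velocity is of size $\delta_0/t$.
The nonlinear terms are therefore critical, and we cannot expect a time-integrable Lipschitz bound for the velocity.

We use two levels of horizontal regularity.
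At order $N$, an unweighted energy for $q$ gives a slowly growing bound that is uniform in $\eps$.
No derivative is lost, because the two unsymmetric terms are null forms.
This bound controls $R$ and the flow outside the layer, which are smaller than critical by a power of $\ell$.

At order $k$ we need exact rates.
The normal energy of \cite{WY} carries the weight $1/\mu$ and is not available here.
We write instead $\theta_z=g-\mu b$, where $g$ is forced only by $R$, and use the energy $\int\mu|\nabla^{k-1}b|^2$.
The natural size of this energy is $\delta_0^2t\ell(t)$, which grows like a fixed power of $t$.
Hence a Gronwall coefficient of size $\delta_0/t$ does not change the rate.
The same estimate with a time-dependent weight then gives the pointwise bounds.

Section~\ref{sec:tangential} contains the bootstrap assumptions and the estimate at order $N$.
Sections~\ref{sec:short} and~\ref{sec:long} treat the times before and after $\eps^{-1/2}$.
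Theorems~\ref{thm:global} and~\ref{thm:layer} are proved in Section~\ref{sec:global}, and Theorem~\ref{thm:limit} in Section~\ref{sec:limit}.
Appendix~\ref{app} states the standard results that we use.

\section{Tangential estimates on the fixed domain}\label{sec:tangential}

\subsection{Notation and bootstrap assumptions}

Let $r(z)=\eps-|z|$.
In Sections~\ref{sec:tangential}--\ref{sec:long}, we consider a solution on $[0,T]$ with $\eta\in C^1([0,T];H^\infty(\Omega))$, for a profile $\mu\in C_c^\infty(I)$ satisfying
\begin{equation}\label{mu}
 \int\mu=1,\qquad 0\le\mu\lesssim\eps^{-1-\alpha}r^\alpha\ \text{ on }I,\qquad
 \mu\gtrsim\eps^{-1-\alpha}r^\alpha\ \text{ where }r\ge\ell(T)/2.
\end{equation}
Implicit constants depend only on $d,\alpha,M,N$.
For a function of $(x,z)$, we write
\[
 |f|_n=\|\nabla^nf(\cdot,z)\|_{L^2(\T^d)},\qquad
 \|f\|_n^2=\int_\R|f|_n^2\dd z,\qquad \|f\|_{n,I}^2=\int_I|f|_n^2\dd z.
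\]
These seminorms increase with $n\ge1$.
We also set
\[
 G_n=\int\mu|\eta|_n^2\dd z,\qquad
 \Lambda=\sup_{z\in\R}|v|_k,\qquad \Lo=\sup_{|z|\ge\eps}|v|_{k+1}.
\]

Let $\chi\in C_c^\infty(\R)$ equal $1$ on $[-1,1]$.
We extend $h_0$ to $\zeta\in\R$ with support in $[-2,2]$, zero mean, and comparable norm, and take $\eta_0=\chi(z)f_0+\eps h_0(x,z/\eps)$ on $\Omega$.
At $t=0$,
\begin{equation}\label{initial}
 \|q\|_N+\sup_z|q|_N+G_N^{1/2}+\eps^{1/2}\|\eta_{zz}\|_N\lesssim\delta_0.
\end{equation}
The flux of $u$ through a graph vanishes, so $V-p\cdot U$ and $\eta$ have zero mean in $x$.
By \eqref{darcy}, so does $U+Vp$.
When $q$ is small in $L^\infty$, it follows that
\[
 \|f(\cdot,z)\|_{H^n}\lesssim|f|_n\qquad\text{for }f\in\{\eta,q,\theta,v\},\quad n\ge1.
\]
We use this and the embedding $H^{k-1}\subset W^{1,\infty}$ without further comment.

For large times, we introduce
\[
 t_*=\eps^{-1/2},\qquad w(t)=t+\eps^{-1},\qquad
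 \cT_t=\{\tau\in[t_*,t]:w(\tau)\ge w(t)/2\}.
\]
On $\cT_t$, the functions $w$ and $\ell$ are comparable to their values at $t$.
Moreover,
\begin{equation}\label{well}
 \ell=\eps^{1-\beta}w^{-\beta},\qquad 1+t\le w\le\ell^{-1/\beta}.
\end{equation}
On $I$ we use the two weights $\omega=1$ and $\omega=W:=\eps^{-1-\alpha}\max\{r,\ell\}^\alpha$, and define
\[
 A_\omega=\int_I\omega|\eta_z|_k^2\dd z,\qquad
 B_\omega=\int_I\omega\mu|\eta|_{k+1}^2\dd z,\qquad H_\omega=A_\omega+wB_\omega.
\]

Let $\delta=K\delta_0$, where $K$ will be chosen large.
Our bootstrap assumptions on $[0,T]$ are
\begin{gather}
 \sup_z|q|_{k-1}\le\delta,\qquad |q|_k\le\delta\quad\text{if }t\le t_*\text{ or }|z|\ge\eps,\tag{H1}\label{H1}\\
 \int_0^{\min\{T,t_*\}}(1+t)\Lambda^2\dd t\le\delta^2,\tag{H2}\label{H2}\\
 \frac{A_1+wG_k}{\ell}+\int_{\cT_t}\Bigl(w\Lambda^2+\frac w\ell\|v\|_k^2+\ell H_W\Bigr)\dd\tau\le\delta^2
 \quad\text{if }t\ge t_*.\tag{H3}\label{H3}
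\end{gather}
They are in force until the end of Section~\ref{sec:long}.
Put
\[
 \kappa=\frac\beta{16}\le\frac1{32},\qquad \lambda=\frac3{N-k}\le\frac3{8(\alpha+4)},\qquad
 \delta_1=\delta^{1-\lambda}\delta_0^\lambda=K^{-\lambda}\delta.
\]
We assume that $\delta$ is small and that $\delta^2\le\delta_0$.
The goal is to replace $\delta$ by $C\delta_1$ in \eqref{H1}--\eqref{H3}, with $C$ independent of $K$.

\subsection{Potential energy and velocity bounds}

\begin{lemma}\label{lem:basic}
Let $k\le n\le N$, and let $S$ be $\R$ or $\{|z|\ge\eps\}$.
Then
\begin{gather}
 G_n'+\|v\|_n^2\le C\int_\R|q|_n^2|v|_k^2\dd z,\label{potential}\\
 \sup_S|v|_n^2\lesssim\int_S\mu|v|_n|\eta|_{n+1}\dd z+(1+\|q\|_n^2)\|v\|_{n+1}^2,\label{sup}\\
 \partial_t|q|_n\lesssim(1+|q|_n)|v|_{n+1}\qquad\text{for each }z.\label{qtransport}
\end{gather}
\end{lemma}

\begin{proof}
Apply $\nabla^n$ to \eqref{darcy} and test with $\nabla^n(JU,V-p\cdot U)$.
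This field is divergence free and its last component is $\nabla^n\eta_t$, so
\[
 \frac12G_n'+\int_\Omega\nabla^n(U+Vp,JV)\cdot\nabla^n(JU,V-p\cdot U)=0.
\]
Both fields differ from $v$ by bilinear expressions in $(q,v)$.
By Lemma~\ref{app:moser}, these have seminorm $|\cdot|_n$ at most $C(\delta|v|_n+|q|_n|v|_k)$.
This proves \eqref{potential}.

Equations \eqref{transport}--\eqref{shear} give $|v_z|_n\lesssim\mu|\eta|_{n+1}+|v|_{n+1}+|q|_n|v|_n$.
Since $\sup_S|v|_n^2\le2\int_S|v|_n|v_z|_n\dd z$, we get
\[
 \sup_S|v|_n^2\lesssim\int_S\mu|v|_n|\eta|_{n+1}\dd z+\|v\|_{n+1}^2+\|q\|_n\|v\|_n\sup_S|v|_n,
\]
and Young's inequality gives \eqref{sup}.
Finally, \eqref{qtransport} is the usual $H^n(\T^d)$ estimate for the first two equations in \eqref{transport}.
\end{proof}

\subsection{The top-order energy}

\begin{proposition}[Slow growth at order $N$]\label{prop:top}
For $0\le t\le T$,
\begin{equation}\label{top}
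 \|q\|_N^2+G_N+\int_0^t\|v\|_N^2\dd\tau\lesssim\delta_0^2(1+t)^{2\kappa}.
\end{equation}
\end{proposition}

\begin{proof}
In this proof $\hat f=\nabla^Nf$, products of two such terms are summed over the $N$ indices, and integrals are over $\Omega$.
Let $\cR=\Lambda\|q\|_N+\delta\|v\|_N$.

\emph{1. The differentiated equations.}
By \eqref{transport}, $\|D_tq\|_{L^\infty}\lesssim\Lambda$ and $\|D_tq\|_{H^{N-1}_x}\lesssim|v|_N+\Lambda|q|_N$.
In \eqref{shear}, we write $p\diver U=-2pD_tJ/J-p\diver U$.
The commutator estimate in Lemma~\ref{app:moser} then gives, up to errors of size $O(\cR)$ in $L^2(\Omega)$,
\[
 D_t\hat J\simeq-J\diver\hat U,\qquad
 \hat R\simeq\frac{JD_t\hat p}{1+|p|^2}-2aD_t\hat J+J\bigl((a\cdot\nabla)\hat U-a\diver\hat U\bigr).
\]
Since $\hat p=\nabla\hat\eta$ and $\hat J=\hat\eta_z$, two integrations by parts give $\int\hat U_z\cdot\hat p=\int\hat J\diver\hat U$.
We substitute $\hat U_z=\mu\hat a+\hat R$ and find
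\begin{equation}\label{topid}
 \int\Bigl(\frac{\hat JD_t\hat J}J+\frac{J\hat p\cdot D_t\hat p}{1+|p|^2}-a\cdot D_t(\hat J\hat p)\Bigr)
 +\int\mu\hat a\cdot\hat p=\mathcal N_1-\mathcal N_2+O(\cR\|q\|_N),
\end{equation}
where
\[
 \mathcal N_1=\int a\cdot(\hat pD_t\hat J-\hat JD_t\hat p),\qquad
 \mathcal N_2=\int J\bigl((a\cdot\nabla)\hat U-a\diver\hat U\bigr)\cdot\hat p.
\]

\emph{2. The null forms.}
The second derivatives of $\hat\eta$ cancel when we integrate $\mathcal N_2$ by parts:
\[
 \mathcal N_2=\int\hat U_i\bigl(\partial_i(Ja_j)\hat p_j-\diver(Ja)\hat p_i\bigr)=O(\delta\|v\|_N\|q\|_N).
\]
Let $\phi=D_t\hat\eta$.
Since $D_t\eta=V$, we have $\|\phi\|_{L^2}\lesssim\|v\|_N+\Lambda\|q\|_N$.
Using $D_t\hat J=\phi_z-U_z\cdot\hat p$ and $D_t\hat p=\nabla\phi-(\nabla U)\hat p$, we obtain in the same way
\[
 \mathcal N_1=\int\phi\,(\hat J\diver a-a_z\cdot\hat p)-\int(a\cdot\hat p)(U_z\cdot\hat p)+\int\hat J\,a\cdot(\nabla U)\hat p.
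\]
Here $\diver a$ and $a_z$ are $O(\delta)$ in $L^\infty$, because $p_z=\nabla J$.
Also $U_z=\mu a+O(\Lambda)$.
Hence $|\mathcal N_1|\lesssim\cR\|q\|_N+\delta G_{N+1}$.

\emph{3. Conclusion.}
The energy
\[
 \mathcal E=\int\Bigl(\frac{|\hat J|^2}J+\frac{J|\hat p|^2}{1+|p|^2}-2\hat J\,a\cdot\hat p\Bigr)
\]
is comparable to $\|q\|_N^2$, and the first integral in \eqref{topid} equals $\frac12\mathcal E'+O(\Lambda\|q\|_N^2)$.
Since $|a-p|_N\lesssim\delta|p|_N$, the second is at least $(1-C\delta)G_{N+1}$.
Thus $\mathcal E'+G_{N+1}\le C\cR\|q\|_N$.
We add $1+t$ times \eqref{potential} with $n=N$ and use $G_N\le G_{N+1}$.
For $X=\mathcal E+(1+t)G_N$, Young's inequality gives
\[
 X'+\frac{1+t}2\|v\|_N^2\le C\Bigl(\frac{(1+t)\Lambda^2}\delta+\frac\delta{1+t}\Bigr)X.
\]
The interval $[t_*,t]$ is covered by at most $1+\log_2(1+t)$ intervals $\cT_\tau$.
By \eqref{H2}--\eqref{H3}, the coefficient of $X$ therefore has integral at most $C\delta(1+\log(1+t))$ over $[0,t]$.
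Gronwall's inequality and \eqref{initial} prove \eqref{top} once $C\delta\le2\kappa$.
\end{proof}

\section{Relaxation of the layer as a whole}\label{sec:short}

Up to time $t_*$, the level sets flatten exponentially until their oscillation is comparable to the thickness.

\begin{proposition}[Estimates for $t\le t_*$]\label{prop:short}
Let $T_1=\min\{T,t_*\}$.
There is $c>0$ such that, on $[0,T_1]$,
\begin{gather}
 \sup_z|q|_{k+1}+\eps^{1/2}\|\theta_z\|_{k,I}\lesssim\delta_1,\qquad
 \sup_{z\in I}|\eta|_k\lesssim\delta_1(e^{-ct}+\eps),\label{short1}\\
 \int_0^{T_1}(1+t)^2\Bigl(\sup_z|v|_{k+2}^2+\|v\|_{k+3}^2\Bigr)\dd t\lesssim\delta_1^2.\label{short2}
\end{gather}
\end{proposition}

\begin{proof}
\emph{1. Decay at order $k$.}
Let $\bar\eta=\int\mu\eta\dd z$.
Multiplying the second equation in \eqref{darcy} by $\chi(z)$ gives $\bar\eta=\int(\chi'\Pi-\chi JV)\dd z$.
Since $|\Pi|_k=|U+Vp|_{k-1}$, we have $|\bar\eta|_k\lesssim\|v\|_k$.
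For $z\in I$, we also have $|\eta-\bar\eta|_k\le2\eps\sup_z|q|_k$.
Hence
\[
 G_k\lesssim\|v\|_k^2+\eps^2\sup_z|q|_k^2.
\]
By \eqref{potential} and \eqref{H1}, $G_k'+\frac12\|v\|_k^2\le0$.
These two inequalities imply
\begin{equation}\label{decayk}
 G_k(t)+\int_t^{\min\{t+1,T_1\}}\|v\|_k^2\dd\tau\lesssim\delta_0^2e^{-2ct}+\eps^2\sup_{[0,T_1]\times\R}|q|_k^2.
\end{equation}

\emph{2. Interpolation.}
Put $Y^2=G_{k+3}+\|v\|_{k+3}^2$.
The inequality $|f|_{k+3}\le|f|_k^{1-\lambda}|f|_N^\lambda$, together with \eqref{top}, \eqref{decayk}, and H\"older's inequality, gives
\[
 \int_t^{\min\{t+1,T_1\}}Y^2\dd\tau\lesssim\delta_1^2(1+t)^{2\kappa}(e^{-2ct}+\eps^2)^{1-\lambda}.
\]
By \eqref{sup} and \eqref{top}, $\sup_z|v|_{k+2}\lesssim(1+t)^\kappa Y$.
We sum over unit intervals and note that $\eps^{2(1-\lambda)}t_*^{3+4\kappa}\le\eps^{29/16-25/16}\le1$.
This proves \eqref{short2}, as well as $\int_0^{T_1}(Y+\sup_z|v|_{k+2})\dd t\lesssim\delta_1$.

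\emph{3. Transport.}
Now \eqref{qtransport} gives $\sup_z|q|_{k+1}\lesssim\delta_1$.
Inserting this in \eqref{decayk} proves the bound on $\eta$ in \eqref{short1}.
Finally, differentiating $D_t\theta=-\diver U$ yields
\begin{equation}\label{thetaz}
 D_t\theta_z=-\diver U_z-U_z\cdot\nabla\theta.
\end{equation}
By \eqref{shear} and the bound on $q$, $\|U_z\|_{H^{k+1}_x}\lesssim\mu|\eta|_{k+2}+|v|_{k+2}$.
Since $\mu\lesssim\eps^{-1}$, we get
\[
 \frac{\dd}{\dd t}\|\theta_z\|_{k,I}\lesssim\Lambda\|\theta_z\|_{k,I}+\eps^{-1/2}Y.
\]
Gronwall's inequality and \eqref{initial} complete the proof.
\end{proof}

\section{Boundary layer estimates}\label{sec:long}

In this section $t_*\le t\le T$.
We prove the following bounds.

\begin{proposition}[Estimates for $t\ge t_*$]\label{prop:long}
The left-hand side of \eqref{H3} is at most $C\delta_1^2$, and
\begin{gather}
 \sup_{|z|\ge\eps}|q|_k+\int_{t_*}^t(\Lo+\|v\|_k)\dd\tau\lesssim\delta_1,\label{long1}\\
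 \sup_{z\in I}|q|_{k-1}+\ell^{-1}\sup_{z\in I}|\eta|_k+\ell^{1/2}\|\theta_z\|_{k-1,I}\lesssim\delta_1.\label{long2}
\end{gather}
\end{proposition}

At $t=t_*$ we have $\ell\approx\eps$, $w\approx\eps^{-1}$, and $e^{-ct_*}\lesssim\eps$.
Proposition~\ref{prop:short} therefore gives
\begin{equation}\label{start}
 A_1+wG_k\lesssim\delta_1^2\ell,\qquad wA_W+\|\theta_z\|_{k,I}^2\lesssim\delta_1^2\ell^{-1}\qquad\text{at }t=t_*.
\end{equation}

\subsection{Weighted Poincar\'e and Gronwall inequalities}

Let $\omega_0=\omega|_{z=\pm\eps}$, which is the minimum of $\omega$.
By \eqref{mu} and the definition of $\ell$,
\begin{equation}\label{W}
 \mu\lesssim W,\qquad \mu\gtrsim W\ \text{ where }r\ge\ell/2,\qquad
 w\ell^2W_0=1,\qquad W_t\le0,\qquad W_z^2\lesssim\ell^{-2}W\mu.
\end{equation}
For the last inequality, note that $W_z=0$ where $r<\ell$.

\begin{lemma}\label{lem:poincare}
For $\omega\in\{1,W\}$ and $f\in H^1(I)$, put $h=\int_I\omega(f_z^2+w\mu f^2)\dd z$.
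Then
\[
 \sup_I\omega f^2\lesssim\ell h,\qquad \int_I\omega^2f^2\dd z\lesssim\omega_0\ell^2h.
\]
\end{lemma}

\begin{proof}
Each $z\in I$ lies in an interval $I_z\subset I$ of length $\ell$.
On $I_z$ the weight $\omega$ varies by a factor at most $2^\alpha$.
On at least half of $I_z$ we have $r\ge\ell/2$, and hence $w\mu\gtrsim\ell^{-2}$.
Thus $f(z)^2\lesssim\ell\int_{I_z}(f_z^2+w\mu f^2)$, which gives the first bound.
For the second, we use the first on $\{r\le\ell\}$, where $\omega=\omega_0$.
On $\{r\ge\ell\}$, we use $\omega\lesssim\omega_0\ell^2w\mu$, which follows from \eqref{W}.
\end{proof}

We apply this lemma to $\nabla^k\eta$ and integrate in $x$.
The resulting $h$ is at most $H_\omega$, and equals $A_1+wG_k$ when $\omega=1$.

\begin{lemma}\label{lem:gronwall}
Let $\varphi$ be one of $\ell^{-1/2}$, $\ell^{-1}$, $w\ell$.
Suppose that nonnegative functions satisfy $X'+Y\le\mathfrak aX+\mathfrak f$ on $[t_*,T]$, with
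\[
 X(t_*)\le L\varphi(t_*),\qquad \int_{\cT_t}\mathfrak a\le C\delta,\qquad \int_{\cT_t}\mathfrak f\le L\varphi(t).
\]
If $\delta$ is small, then $X(t)+\int_{\cT_t}Y\lesssim L\varphi(t)$.
\end{lemma}

\begin{proof}
Let $t^-=\min\cT_t$.
Then $X(t)+\int_{\cT_t}Y\le e^{C\delta}(X(t^-)+L\varphi(t))$.
By \eqref{well}, either $t^-=t_*$ or $\varphi(t^-)\le2^{-\beta/2}\varphi(t)$.
We iterate, choosing $\delta$ so that $e^{C\delta}\le2^{\beta/4}$.
\end{proof}

Note that \eqref{H3} gives $\int_{\cT_t}(\Lambda+\delta/w+\ell H_W)\lesssim\delta$.

\subsection{The nonhydrostatic terms}

Define $b$ and $g$ on $\T^d\times I$ by
\begin{equation}\label{bg}
 \begin{aligned}
 D_tb&=\diver a+a\cdot\nabla\theta,& b(t_*)&=0,\\
 D_tg&=-\diver R-R\cdot\nabla\theta,\qquad& g(t_*)&=\theta_z(t_*).
 \end{aligned}
\end{equation}
Since $D_t\mu=0$, equations \eqref{shear} and \eqref{thetaz} show that
\begin{equation}\label{split}
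 \theta_z=g-\mu b.
\end{equation}
The terms that we treat as forcing are collected in
\[
 \cF=w\Lo+w\ell^{1/2}\|R\|_{k+1,I}+\max_{z=\pm\eps}|\theta|_k+\ell^{1/2}\|g\|_{k,I}.
\]

\begin{lemma}\label{lem:forcing}
Estimate \eqref{long1} holds, and
\begin{equation}\label{forcing}
 \int_{\cT_t}w^{1+2\kappa}\|v\|_{k+3}^2\lesssim\delta_1^2\ell^{1/2},\qquad
 \|g\|_{k,I}\lesssim\delta_1\ell^{-1/2},\qquad
 \int_{\cT_t}\cF^2\lesssim\delta_1^2w.
\end{equation}
\end{lemma}

\begin{proof}
Interpolating between \eqref{H3} and \eqref{top}, we find
\[
 \int_{\cT_t}w^{1+2\kappa}\|v\|_{k+3}^2\lesssim\delta_1^2\ell\,w^{2\kappa}\bigl(w^{1+2\kappa}/\ell\bigr)^\lambda.
\]
By \eqref{well}, $w^{2\kappa}\le\ell^{-1/8}$ and $w^{1+2\kappa}/\ell\le\ell^{-(\alpha+4)}$.
Since $\lambda(\alpha+4)\le3/8$, the first bound in \eqref{forcing} follows.

Outside $I$ we have $\mu=0$, so \eqref{sup} and \eqref{top} give $\Lo\lesssim w^\kappa\|v\|_{k+2}$.
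Therefore
\[
 \int_{\cT_t}w\Lo^2\lesssim\delta_1^2,\qquad
 \int_{\cT_t}(\Lo+\|v\|_{k+2})\lesssim\delta_1\ell^{1/4}.
\]
The last bound is summable over dyadic values of $w$.
Together with \eqref{qtransport} and \eqref{short1}, it proves \eqref{long1}.
In particular, $|\theta|_k\lesssim\delta_1$ at $z=\pm\eps$.

Lemma~\ref{app:moser} and \eqref{top} give
\[
 \|R\|_{k+1,I}+\|\diver R+R\cdot\nabla\theta\|_{k,I}
 \lesssim\|v\|_{k+2}+\Lambda\|q\|_{k+1}\lesssim\|v\|_{k+2}+\delta_0\ell^{-1/16}\Lambda.
\]
Hence $\int_{\cT_t}w\ell\|R\|_{k+1,I}^2\lesssim\delta_1^2$.
Moreover, \eqref{bg} gives
\[
 \frac{\dd}{\dd t}\|g\|_{k,I}\lesssim\Lambda\|g\|_{k,I}+\|v\|_{k+2}+\delta_0\ell^{-1/16}\Lambda,
\]
and the last two terms have integral $O(\delta_1\ell^{-1/2})$ over $\cT_t$.
Lemma~\ref{lem:gronwall} and \eqref{start} yield the bound for $g$.
The bound for $\cF$ is the sum of these estimates.
\end{proof}

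\subsection{The weighted energy inequality}

From now on $\hat f=\nabla^kf$, and integrals without a domain are over $\T^d\times I$.
For $\omega\in\{1,W\}$, define
\[
 E_\omega=\int\omega\frac{|\hat J|^2}J,\qquad
 Q_\omega=\int\omega\mu|\nabla^{k-1}b|^2,\qquad F_\omega=Q_\omega+wE_\omega.
\]
Thus $E_\omega=(1+O(\delta))A_\omega$.
Put $\iota_1=0$ and $\iota_W=1$.

\begin{lemma}\label{lem:energy}
For $\omega\in\{1,W\}$,
\begin{equation}\label{energy}
 F_\omega'+\frac12H_\omega\le C\Bigl(\Lambda+\frac\delta w+\ell H_W\Bigr)F_\omega
 +C\omega_0\ell\cF^2+\frac{C\iota_\omega}{\ell^2}\Bigl(w\|v\|_k^2+\frac{A_1}w\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
\emph{1. The estimate for $E_\omega$.}
For each $z$, we have $|D_t\hat J+J\diver\hat U|_0\lesssim\Lambda|\eta_z|_k$.
Since $\omega_t\le0$ and $\nabla\hat J=\hat p_z$, it follows that
\[
 \frac12E_\omega'\le\int\omega\hat p_z\cdot\hat U+C\Lambda E_\omega.
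\]
We integrate by parts in $z$, use \eqref{shear}, and move $\nabla$ off $\hat p$ in the edge term and in the term with $R$:
\[
 \int\omega\hat p_z\cdot\hat U
 =-\int\omega\mu\hat p\cdot\hat a+\int\omega\hat\eta\diver\hat R
 -\omega_0\Bigl[\int_{\T^d}\hat\eta\diver\hat U\dd x\Bigr]_{-\eps}^{\eps}-\int\omega_z\hat p\cdot\hat U.
\]
The first term is at most $-(1-C\delta)B_\omega$.
By Lemma~\ref{lem:poincare}, the next two are bounded by
\[
 C(\omega_0\ell H_\omega)^{1/2}\bigl(\ell^{1/2}\|R\|_{k+1,I}+\Lo\bigr).
\]
By \eqref{W}, the last is bounded by $C\iota_\omega\ell^{-1}B_\omega^{1/2}\|v\|_k$.
Consequently,
\begin{equation}\label{E}
 \frac w2E_\omega'+(1-C\delta)wB_\omega
 \le C\Lambda wE_\omega+C(\omega_0\ell H_\omega)^{1/2}\cF+C\iota_\omega w\ell^{-1}B_\omega^{1/2}\|v\|_k.
\end{equation}

\emph{2. The estimate for $Q_\omega$.}
Apply $\nabla^{k-1}$ to the equation for $b$ in \eqref{bg}.
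Since $k-2>d/2$, the commutator with $U\cdot\nabla$ is $O(\Lambda|b|_{k-1})$ in $L^2_x$.
We also have
\[
 |\diver a-\Delta\eta|_{k-1}\lesssim\delta|\eta|_{k+1},\qquad
 |a\cdot\nabla\theta|_{k-1}\lesssim|\eta|_k|\eta_z|_k.
\]
Lemma~\ref{lem:poincare} with the weight $W$ gives $\sup_I\mu|\eta|_k^2\lesssim\ell H_W$.
Hence
\[
 \frac12Q_\omega'\le\int\omega\mu\nabla^{k-1}b\cdot\nabla^{k-1}\Delta\eta
 +C\Lambda Q_\omega+C\delta(Q_\omega B_\omega)^{1/2}+C(\ell H_WQ_\omega A_\omega)^{1/2}.
\]
By \eqref{split}, the integral equals
\[
 \int\omega(\hat\theta_z-\hat g)\hat\eta
 =-\int\omega\hat\theta\hat\eta_z-\int\omega\hat g\hat\eta
 +\omega_0\Bigl[\int_{\T^d}\hat\theta\hat\eta\dd x\Bigr]_{-\eps}^{\eps}-\int\omega_z\hat\theta\hat\eta.
\]
Since $|\theta-\eta_z|_k\lesssim\delta|\eta_z|_k$, the first term is at most $-(1-C\delta)A_\omega$.
We estimate the other three as in Step~1 and obtain
\begin{equation}\label{Q}
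 \begin{aligned}
 \frac12Q_\omega'+(1-C\delta)A_\omega\le{}&C\Lambda Q_\omega+C\delta(Q_\omega B_\omega)^{1/2}+C(\ell H_WQ_\omega A_\omega)^{1/2}\\
 &+C(\omega_0\ell H_\omega)^{1/2}\cF+C\iota_\omega\ell^{-1}(B_\omega A_1)^{1/2}.
 \end{aligned}
\end{equation}

\emph{3. Combination.}
We have $F_\omega'=Q_\omega'+wE_\omega'+E_\omega$.
The term $E_\omega$ uses only half of the dissipation $2A_\omega$ supplied by \eqref{Q}.
Twice the sum of \eqref{E} and \eqref{Q} thus leaves the dissipation $(1-C\delta)H_\omega$.
We use $\delta(Q_\omega B_\omega)^{1/2}\le\delta Q_\omega/w+\delta wB_\omega$, and absorb the remaining factors $A_\omega^{1/2}$, $(wB_\omega)^{1/2}$, and $H_\omega^{1/2}$ by Young's inequality.
This gives \eqref{energy}.
\end{proof}

\subsection{Completion of the estimates}

\begin{proof}[Proof of Proposition~\ref{prop:long}]
Estimate \eqref{long1} was proved in Lemma~\ref{lem:forcing}.

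\emph{1. The unweighted energy.}
By \eqref{start} and $b(t_*)=0$, we have $F_1\lesssim\delta_1^2w\ell$ at $t_*$.
Lemmas~\ref{lem:gronwall}--\ref{lem:energy} give
\begin{equation}\label{F1}
 F_1+\int_{\cT_t}H_1\lesssim\delta_1^2w\ell.
\end{equation}
In particular, $A_1\lesssim\delta_1^2\ell$.

\emph{2. The velocity in $L^2_z$.}
Lemma~\ref{lem:poincare} and \eqref{H3} give $\|\eta\|_{k,I}\lesssim\delta\ell^{3/2}$.
By \eqref{top},
\[
 \|p\|_{k,I}^2\le\|\eta\|_{k,I}\|\eta\|_{k+2,I}\lesssim\delta\ell^{3/2}\delta_0w^\kappa\lesssim\delta^2\ell.
\]
Thus $\|q\|_{k,I}^2\lesssim\delta^2\ell$.
In \eqref{potential} with $n=k$, the contribution of $|z|\ge\eps$ is absorbed by \eqref{H1}.
Since $wG_k\le H_1$, we get
\[
 (w^2G_k)'+\frac12w^2\|v\|_k^2\le2H_1+C\delta^2\ell w^2\Lambda^2.
\]
Over $\cT_t$, the right-hand side has integral $O((\delta_1^2+\delta^4)w\ell)$.
Lemma~\ref{lem:gronwall} and \eqref{start} yield
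\begin{equation}\label{Gk}
 wG_k+\int_{\cT_t}w\|v\|_k^2\lesssim\delta_1^2\ell.
\end{equation}

\emph{3. The weighted energy.}
Take $\omega=W$ in \eqref{energy}.
By \eqref{forcing}, \eqref{F1}, \eqref{Gk}, and $w\ell^2W_0=1$, the last two terms have integral $O(\delta_1^2/\ell)$ over $\cT_t$.
Lemma~\ref{lem:gronwall} and \eqref{start} give
\begin{equation}\label{FW}
 F_W+\int_{\cT_t}H_W\lesssim\delta_1^2\ell^{-1}.
\end{equation}

\emph{4. Pointwise bounds.}
Since $\mu^2\lesssim W\mu$, estimates \eqref{sup} and \eqref{top} give
\[
 \Lambda^2\lesssim\|v\|_kB_W^{1/2}+w^{2\kappa}\|v\|_{k+1}^2.
\]
By \eqref{forcing}, \eqref{Gk}, and \eqref{FW},
\[
 \int_{\cT_t}w\Lambda^2\lesssim\Bigl(\int_{\cT_t}w\|v\|_k^2\Bigr)^{1/2}\Bigl(\int_{\cT_t}H_W\Bigr)^{1/2}+\delta_1^2\lesssim\delta_1^2.
\]
Every term in \eqref{H3} is now $O(\delta_1^2)$.

Lemma~\ref{lem:poincare} gives $\sup_I|\eta|_k^2\lesssim\ell(A_1+wG_k)\lesssim\delta_1^2\ell^2$, which also bounds $|p|_{k-1}=|\eta|_k$.
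By \eqref{split},
\[
 \|\theta_z\|_{k-1,I}\lesssim\|g\|_{k,I}+Q_W^{1/2}\lesssim\delta_1\ell^{-1/2}.
\]
Finally, $\|\theta\|_{k-1,I}\lesssim A_1^{1/2}\lesssim\delta_1\ell^{1/2}$, so
\[
 \sup_I|\theta|_{k-1}^2\le|\theta(\cdot,\eps)|_{k-1}^2+2\|\theta\|_{k-1,I}\|\theta_z\|_{k-1,I}\lesssim\delta_1^2.
\]
This proves \eqref{long2}.
\end{proof}

\section{Global well-posedness and the decay rate}\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
We may assume $\delta_0>0$.

\emph{1. Smooth data.}
Suppose first that the data are smooth and that $\mu\in C_c^\infty(I)$ satisfies \eqref{mu} for a given $T$.
Lemma~\ref{app:local} provides a local smooth solution, and we obtain $\eta$ by transporting the label $z$.
Let $C$ be a constant such that Propositions~\ref{prop:short} and~\ref{prop:long} improve $\delta$ to $C\delta_1$ in \eqref{H1}--\eqref{H3}.
We choose $K$ so large that $CK^{-\lambda}\le1/2$ and that \eqref{H1} holds strictly at $t=0$.
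We then choose $\delta_*$ small.

By continuity, \eqref{H1}--\eqref{H2} hold up to time $t_*$, as long as the solution exists.
At $t_*$, assumption \eqref{H3} holds strictly by \eqref{start}, and a second continuity argument extends all three assumptions to later times.
They keep $J$ between $1/2$ and $2$ and, by \eqref{transport}--\eqref{shear}, give
\begin{equation}\label{lip}
 \|\nabla_{x,y}\rho\|_{L^\infty}\lesssim\eps^{-1},\qquad \|u\|_{W^{1,\infty}}\lesssim\Lambda+\eps^{-1},\qquad \Lambda\in L^2(0,T).
\end{equation}
By Lemma~\ref{app:local}, the solution exists on $[0,T]$.

The bounds \eqref{main1}--\eqref{main2} follow from \eqref{short1} and \eqref{long2}, since $\ell\approx\eps$ on $[0,t_*]$.
Here we use that $\eta_{zz}=J\theta_z$ has zero mean in $x$, so that $\|\eta_{zz}\|_{H^{k-1}_x}\lesssim|\theta_z|_{k-1}$.

\emph{2. Approximation.}
In general, we approximate $f_0,h_0$ in the norms of \eqref{data} by smooth functions of zero mean.
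By truncation, mollification, and normalization, we find $m_n\in C_c^\infty(-1,1)$ of integral one that converge to $m$ in $L^1$.
With a larger constant independent of $n$, they satisfy the upper bound in \eqref{profile} everywhere and the lower bound for $1-|\zeta|\ge1/n$.
For fixed $T$ and large $n$, condition \eqref{mu} holds and Step~1 applies.

By \eqref{H1}, \eqref{lip}, and the equations, $\rho_n$ and $\eta_n|_{z\in I}$ are bounded and equicontinuous, and $\rho_n-\gamma_n$ is supported in a fixed compact set.
Along a subsequence, they converge uniformly on $[0,T]$.
Then $u_n\to u$ in $C([0,T];L^2)$, and in $L^2(0,T;L^\infty)$ by \eqref{lip}.
The limit solves \eqref{IPM}, has the form \eqref{graph}, and satisfies $\eta_t=V-p\cdot U$ for $z\in I$.
The estimates pass to the limit by lower semicontinuity.

\emph{3. Uniqueness and convergence.}
Two solutions satisfy $\|u_1-u_2\|_{L^2}\le\|\rho_1-\rho_2\|_{L^2}$, and hence
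\[
 \frac{\dd}{\dd t}\|\rho_1-\rho_2\|_{L^2}^2\le2\|\nabla_{x,y}\rho_2\|_{L^\infty}\|\rho_1-\rho_2\|_{L^2}^2.
\]
This proves uniqueness, so the solutions obtained for different $T$ agree.
Finally, \eqref{graph} and \eqref{main1} give $\|\rho-\gamma\|_{L^\infty}\le\|\mu\|_{L^\infty}\|\eta\|_{L^\infty(\T^d\times I)}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:layer}]
We first show that $j=(\eta_z+|D|\eta)|_{z=\eps}$ is almost conserved, working with the smooth approximations.
For $z>\eps$, equations \eqref{transport}--\eqref{shear} read $U_z=\nabla V$ and $V_z=-\diver U$, up to errors of size $O(\delta|v|_2)$ in $H^1_x$.
Thus $\Psi=|D|V-\diver U$ satisfies
\[
 \Psi_z=|D|\Psi+\mathfrak r,\qquad \|\mathfrak r\|_{L^2(\T^d\times(\eps,\infty))}\lesssim\delta\|v\|_2.
\]
Since $\Psi$ is square integrable and has zero mean in $x$,
\[
 \Psi|_{z=\eps}=-\int_\eps^\infty e^{-(z-\eps)|D|}\mathfrak r\dd z,\qquad
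 \|\Psi|_{z=\eps}\|_{L^2}\lesssim\delta\|v\|_2.
\]
By \eqref{kin}, $j_t=\bigl(\Psi-\diver(\eta_zU)-|D|(p\cdot U)\bigr)|_{z=\eps}$.
Therefore $\|j_t\|_{L^2}\lesssim\delta(\|v\|_k+\Lo)$, and \eqref{short2} and \eqref{long1} give
\[
 \sup_{t\ge0}\|j(t)-j_0\|_{L^2}\le C_*\delta_0^2.
\]
This bound passes to the limit, because $\eta_n(t)\rightharpoonup\eta(t)$ in $H^2(I;H^1)$.

Suppose that $\|j_0\|_{L^2}>C_*\delta_0^2$.
By \eqref{main1}, $\|\eta_z(t,\cdot,\eps)\|_{L^2}\ge c_0>0$ for all large $t$.
Taylor's formula between $\eps-s$ and $\eps$ gives, for $0<s\le\eps$,
\[
 c_0s\le2\sup_{z\in I}\|\eta(t,\cdot,z)\|_{L^2}+s^{3/2}\|\eta_{zz}(t)\|_{L^2(\T^d\times I)}.
\]
Taking for $s$ a small multiple of $\ell(t)$ and using \eqref{main2}, we obtain the first lower bound.
Taking a large multiple and using \eqref{main1}, we obtain the second.
\end{proof}

\section{The sharp-interface limit}\label{sec:limit}

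We show that the middle level set solves the Muskat equation up to an error $O(\eps)$.
This error does not accumulate in time because of the following estimate.

\begin{lemma}[Dissipativity of the Muskat operator]\label{lem:muskat}
Let $f_1,f_2$ have zero mean and $H^k$ norms at most a small constant $\delta'$, and let $h=f_1-f_2$.
Then
\[
 \|\cM(f_1)-\cM(f_2)\|_{H^{-1/2}}\lesssim\|h\|_{H^{1/2}},\qquad
 \langle\cM(f_1)-\cM(f_2),h\rangle\le-c\|h\|_{H^{1/2}}^2.
\]
\end{lemma}

\begin{proof}
We flatten the interface $f_i$ using $\eta_i=e^{-|z||D|}f_i$.
The gradients $q_i$ are $O(\delta')$ in $L^\infty$, and $\|q_1-q_2\|_{L^2(\Omega)}\lesssim\|h\|_{H^{1/2}}$.
Let $\mathcal H$ be the space of divergence-free fields in $L^2(\Omega)$.
The normal trace $\operatorname{tr}\phi=\phi_{d+1}|_{z=0}$ maps $\mathcal H$ boundedly onto the mean-zero subspace of $H^{-1/2}$.

Let $\mathsf v_i=(JU,V-p\cdot U)\in\mathcal H$ be the field obtained from $u_{f_i}$ in these coordinates.
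Then $\cM(f_i)=\operatorname{tr}\mathsf v_i$, and $(U+Vp,JV)=\mathsf B(q_i)\mathsf v_i$ for a smooth matrix function with $\mathsf B(0)=\mathrm{Id}$.
Darcy's law is \eqref{darcy} with $\mu$ equal to the Dirac mass at $0$, that is,
\[
 \int_\Omega\mathsf B(q_i)\mathsf v_i\cdot\phi=-\langle\operatorname{tr}\phi,f_i\rangle\qquad\text{for all }\phi\in\mathcal H.
\]
Lemma~\ref{app:potential} gives $\|\mathsf v_2\|_{L^\infty}\lesssim\delta'$.
Hence $\mathsf w=\mathsf v_1-\mathsf v_2$ satisfies
\[
 \Bigl|\int_\Omega\mathsf B(q_1)\mathsf w\cdot\phi+\langle\operatorname{tr}\phi,h\rangle\Bigr|\lesssim\delta'\|h\|_{H^{1/2}}\|\phi\|_{L^2}.
\]
Choosing $\phi$ with $\operatorname{tr}\phi=|D|h$ and $\|\phi\|_{L^2}\lesssim\|h\|_{H^{1/2}}$ gives $\|h\|_{H^{1/2}}\lesssim\|\mathsf w\|_{L^2}$.
Choosing $\phi=\mathsf w$ then gives the reverse inequality and both assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
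Put $f^\eps=\eta^\eps|_{z=0}$ and $Y_z=z+\eta^\eps(t,\cdot,z)$.
By \eqref{main1}--\eqref{main2}, for $z\in I$,
\begin{equation}\label{close}
 \|\eta^\eps(t,\cdot,z)\|_{H^k}\lesssim\delta_0,\qquad \|\eta^\eps(t,\cdot,z)-f^\eps\|_{H^{k-1}}\lesssim\eps\delta_0.
\end{equation}
From \eqref{graph} we have $\rho^\eps=\int\rho_{Y_z}\mu\dd z$, and so $u^\eps=\int u_{Y_z}\mu\dd z$.
For almost every $t$, the last identity holds at every point, since both sides are continuous.
For the right-hand side, this follows from Lemma~\ref{app:potential} and dominated convergence, as each point lies on at most one graph $Y_z$.
Therefore
\[
 \partial_tf^\eps=\int u_{Y_z}(x,f^\eps)\cdot(-\nabla f^\eps,1)\,\mu\dd z.
\]
For $z\ne0$, the graph of $f^\eps$ lies on one side of that of $Y_z$, and $\|Y_z-f^\eps\|_{C^1}\lesssim\eps$.
By Lemma~\ref{app:potential} and $H^k\subset C^{2,1/4}$,
\[
 u_{Y_z}(x,f^\eps)\cdot(-\nabla f^\eps,1)=\cM(Y_z)+O(\eps\delta_0)\qquad\text{in }L^\infty.
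\]
The operator $\cM$ is invariant under vertical translations.
Thus Lemma~\ref{lem:muskat} and \eqref{close} give $\cM(Y_z)=\cM(f^\eps)+O(\eps\delta_0)$ in $H^{-1/2}$.
We conclude that
\begin{equation}\label{consistent}
 \|\partial_tf^\eps-\cM(f^\eps)\|_{H^{-1/2}}\lesssim\eps\delta_0\qquad\text{for almost every }t\ge0.
\end{equation}

For $0<\eps'\le\eps$, let $h=f^\eps-f^{\eps'}$.
Lemma~\ref{lem:muskat}, \eqref{consistent}, and Young's inequality give
\[
 \frac{\dd}{\dd t}\|h\|_{L^2}^2+c\|h\|_{H^{1/2}}^2\lesssim\eps^2\delta_0^2,\qquad \|h(0)\|_{L^2}\lesssim\eps\delta_0.
\]
Hence $\sup_{t\ge0}\|h\|_{L^2}\lesssim\eps\delta_0$.
The family $f^\eps$ therefore has a limit $f$, with $\sup_t\|f^\eps-f\|_{L^2}\lesssim\eps\delta_0$ and $\sup_t\|f\|_{H^k}\lesssim\delta_0$.
By interpolation, the convergence also holds in $H^{1/2}$, so $f$ solves the Muskat equation with datum $f_0$.
Lemma~\ref{lem:muskat} shows that it is the only solution that remains small in $H^k$.
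The bound for $\eta^\eps-f$ now follows from \eqref{close}, and
\[
 \|\rho^\eps-\rho_f\|_{L^1(\Omega)}\le\int\|Y_z-f\|_{L^1(\T^d)}\,\mu\dd z\lesssim\eps.\qedhere
\]
\end{proof}

\appendix
\section{Auxiliary estimates and the local theory}\label{app}

We state the three classical results used above.
The first consists of the Moser estimates on $\T^d$; see \cite[Chapter~13, Section~3]{Taylor}.

\begin{lemma}\label{app:moser}
For an integer $n\ge1$,
\[
 |fg|_n\lesssim\|f\|_{L^\infty}|g|_n+|f|_n\|g\|_{L^\infty},\qquad
 |\nabla^n(fg)-f\nabla^ng|_0\lesssim\|\nabla f\|_{L^\infty}|g|_{n-1}+|f|_n\|g\|_{L^\infty}.
\]
If $F$ is smooth near $0$ and $\|f\|_{L^\infty}$ is small, then $|F(f)|_n\lesssim|f|_n$.
If also $F'(0)=0$, then $|F(f)|_n\lesssim\|f\|_{L^\infty}|f|_n$.
\end{lemma}

The second is the local theory for smooth solutions; see \cite{CGO} and \cite[Section~2]{KY}.
The energy argument uses only the boundedness of $\mathbb P$ on $H^s$, so it applies on $\Omega$.
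The background contributes the term $\gamma'u_{d+1}$, which is linear in $\rho-\gamma$ and bounded on $H^s$.

\begin{lemma}\label{app:local}
Let $s>(d+3)/2$, $\gamma'\in H^s(\R)$, and $\rho_0-\gamma\in H^s(\Omega)$.
Then \eqref{IPM} has a unique local solution with $\rho-\gamma\in C_tH^s$.
It can be continued in this class as long as $\int_0^t(\|\nabla_{x,y}\rho\|_{L^\infty}+\|\nabla_{x,y}u\|_{L^\infty})\dd\tau$ stays finite.
\end{lemma}

The third concerns the velocity of a sharp interface.
Its components are
\[
 u_{f,i}=\partial_y\Delta_{x,y}^{-1}\partial_i\rho_f\quad(i\le d),\qquad
 u_{f,d+1}=-\sum_{i\le d}\partial_i\Delta_{x,y}^{-1}\partial_i\rho_f.
\]
These are first derivatives of single-layer potentials on the graph of $f$, with densities $\partial_if/\sqrt{1+|\nabla f|^2}$.
The Schauder estimates for such potentials \cite[Chapter~II]{Miranda} give the following statement.

\begin{lemma}\label{app:potential}
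If $\|\nabla f\|_{C^{1,1/4}(\T^d)}\le1$, then $u_f$ extends to a $C^1$ field on each of the sets $\{y\ge f(x)\}$ and $\{y\le f(x)\}$, with $C^1$ norm at most $C\|\nabla f\|_{C^{1,1/4}}$.
The two extensions have the same normal component on the graph.
\end{lemma}

\end{document}
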